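\documentclass[11pt]{article}
\usepackage{amsmath,amssymb}
\usepackage[margin=2.5cm]{geometry}
\newcommand{\avg}[1]{\langle #1\rangle}
\newcommand{\tn}[1]{|\!|\!| #1|\!|\!|}
\newcommand{\Var}{\operatorname{Var}}
\newcommand{\Cov}{\operatorname{Cov}}
\newcommand{\sgn}{\operatorname{sgn}}
\newcommand{\p}{\partial}
\newcommand{\cK}{\mathcal K}
\newcommand{\cL}{\mathcal L}

\title{The Casimir force between quantum lattice plasmas\\ at high temperature}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Microscopic theories predict that two conducting slabs at large distance $d$ attract with the
pressure $\zeta(3)k_BT/8\pi d^3$, half the value given by macroscopic boundary conditions. Their
derivations resum Mayer series without controlling the convergence, and they leave the term of
order $d^{-4}$ undetermined. We prove the law, with a remainder $O(d^{-4})$, for slabs of lattice
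matter with Coulomb interaction coupled to the quantized radiation field, at every sufficiently
high temperature. Fermi statistics, spin, short-range interactions and arbitrary filling are
allowed. Neither screening nor a symmetry between positive and negative charges is assumed. We
also obtain the $d^{-4}$ term to leading order in $1/T$. It is repulsive, and amounts to moving
each slab back by half its screening length.
\end{abstract}

In Casimir's calculation \cite{casimir} a metallic plate is only a boundary condition for the
electromagnetic field. At temperature $T=1/k_B\beta$ and large separation $d$, the same
idealization gives the pressure $-\zeta(3)/4\pi\beta d^3$ \cite{fierz,mehra}. Models in which the
plates contain classical mobile charges give instead \cite{fjt,bm-classical}
\begin{equation}
f(d)\simeq-\frac{\zeta(3)}{8\pi\beta d^3}.\label{universal}
\end{equation}

Buenzli and Martin \cite{bm-letter} argued that (\ref{universal}) remains valid, up to
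$O(d^{-4})$, for quantum charges with Maxwell--Boltzmann statistics coupled to a classical
transverse field; see also \cite{js}. They later included quantum statistics and the quantized
field, at any positive temperature \cite{bm-pre}. Both derivations work with resummed Mayer
graphs, whose convergence is not established. They take the slabs to be in a screening phase, omit
the coupling of the spins to the field, and do not evaluate the $d^{-4}$ term. The classic proofs
of Debye screening \cite{bf,imbrie,fk} concern classical charges (see the review
\cite{brydges-martin}), and we know of no published proof of (\ref{universal}) for interacting
quantum charges.

Here we give such a proof for general lattice matter at high temperature, and we go one order
further in $1/d$. Perfect screening is derived along the way. The model is the following. We use
Gaussian units with $\hbar=c=1$ and lattice spacing $1$. The slabs $A$ and $B$ consist of the
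sites $x=(x_\parallel,z)$ with $x_\parallel\in(\mathbb Z/L\mathbb Z)^2$ and
$z\in\{1-a,\dots,0\}$, respectively $z\in\{d,\dots,d+a-1\}$, where $d\ge2$ is real. Each site
carries finitely many fermion modes or spins, and has the charge $e(q_x-\nu)$. The spectrum of the
even operator $q_x$ is an interval $I$ of integers, with multiplicities $w(q)$. The fixed
background $\nu$ lies strictly between the ends of $I$. These data, including $a$, may differ in
the two slabs. The Hamiltonian is
\begin{equation}
H=\sum_\alpha T_\alpha\,e^{i(m_\alpha,\theta)}+\frac{e^2}{2}\bigl(q-\nu,\,v\,(q-\nu)\bigr)
+H_0^{\rm rad}.\label{H}
\end{equation}
Scalar products run over the sites or over the oriented nearest-neighbour bonds of the slabs, and
$(\nabla h)_b=h_y-h_x$ for $b=(x,y)$.

A label $\alpha$ specifies a finite connected set of bonds, an even operator $T_\alpha$ on their
end points, and the charge $m_\alpha$ that it carries through each bond:
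$[q_x,T_\alpha]=(\nabla^*m_\alpha)_xT_\alpha$. The family is invariant under lateral translations
and under $(T,m)\mapsto(T^*,-m)$, and is finite up to translations. If $m_\alpha\neq0$, we require
$T_\alpha$ to be traceless in each sector of given charges. This is automatic for hopping terms.
It also holds for the lattice Pauli coupling, a spin component times the sine of the flux through
a plaquette. Terms with $m_\alpha=0$ describe short-range interactions and chemical potentials.
The Hubbard model with any number of bands and any filling is an example.

The phases are $\theta_b=e\int_b(g*\mathbf A)\cdot d\mathbf l$, with $\mathbf A$ the quantized
potential in the Coulomb gauge. The form factor $g$ is smooth and spherically symmetric, has
integral one, and is supported in a ball of radius less than $1/2$. The field is laterally
periodic and its laterally uniform modes are omitted. As in \cite{bm-letter}, its box is first
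made infinite in the $z$ direction. With $p=(k,p_z)$ and $k\in(2\pi/L)\mathbb Z^2$, the Coulomb
potential is
\begin{equation}
v(x,x')=\frac1{L^2}\sum_{k\ne0}\int\frac{dp_z}{2\pi}\frac{4\pi\hat g(p)^2}{p^2}e^{ip\cdot(x-x')}
+\frac{2\pi(L-|z-z'|)}{L^2}\,\mathbf 1_{zz'},\label{v}
\end{equation}
where $\mathbf 1_{zz'}$ is $1$ for two layers of the same slab and $0$ otherwise. The last term is
the laterally uniform interaction inside a slab, together with a charging energy that keeps the
slab neutral. Let $Z={\rm Tr}\,e^{-\beta H}/Z_0^{\rm rad}$. The force per unit area is
$f_L(d)=(\beta L^2)^{-1}\p_d\ln Z$, and $f(d)$ denotes any of its limit points as $L\to\infty$.

To define the screening lengths, let $\varpi_t(q)\propto w(q)e^{-tq}$ be a probability
distribution on $I$. Choose $t_0$ such that $\varpi=\varpi_{t_0}$ has mean $\nu$, and call $\chi$
its variance. For the one-band Hubbard model, $\chi=\nu(1-\nu/2)$. We set
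\[
\Lambda_A=\frac1{2\pi\beta e^2a_A\chi_A},\qquad \Lambda_B=\frac1{2\pi\beta e^2a_B\chi_B},\qquad
\Lambda=\frac{\Lambda_A+\Lambda_B}2 .
\]

Our main result is that there exist $\beta_0>0$ and $C$, depending only on the data of the model,
such that for all $\beta\le\beta_0$ and $d\ge1/\beta$
\begin{equation}
\left|f(d)+\frac1{2\pi\beta}\int_0^\infty
\frac{k^2\,dk}{(1+k\Lambda_A)(1+k\Lambda_B)e^{2kd}-1}\right|
\le C\beta^{1/2}\,\frac{\Lambda}{\beta d^4}.\label{main}
\end{equation}
The integral is the classical Debye--H\"uckel approximation for two planar plasmas, which is well
known \cite{akm}. The content of (\ref{main}) is that the exact quantum system obeys it, with an
error that decays faster than (\ref{universal}) at fixed temperature. Since
$(1+k\Lambda_A)(1+k\Lambda_B)=\exp[2k\Lambda+O(k^2\Lambda^2)]$, it follows that
\begin{equation}
f(d)=-\frac{\zeta(3)}{8\pi\beta d^3}
\left[1-\frac{3\Lambda}{d}\Bigl(1+O(\beta^{1/2})\Bigr)+O\Bigl(\frac{\Lambda^2}{d^2}\Bigr)\right].
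\label{expansion}
\end{equation}
The leading term is thus exactly universal, and the order $d^{-4}$ of the remainder cannot be
improved.

The proof has four steps. We represent $Z$ exactly by a classical lattice Coulomb gas with a small
correction, prove a variance inequality for this gas, deduce perfect screening from it, and insert
the result into the force. Throughout, $\beta$ is small and $L\ge L_0(\beta)$. The constants $c$,
$C$ and those implied by $O(\cdot)$ do not depend on $\beta$, $d$ or $L$. The symbol $\|\cdot\|$
denotes the $\ell^2$ norm or the associated operator norm.

We need a few properties of $K=\varepsilon v\ge0$, where $\varepsilon=\beta e^2$. Its lateral
Fourier transform is a matrix in the layer indices. For $k\in[-\pi,\pi]^2$, writing $k$ also for
$|k|$, formula (\ref{v}) gives
\begin{equation}
\hat K(k)=\frac{2\pi\varepsilon}{k}e^{-k|z-z'|}+O(\beta)\quad(k\neq0),\qquad
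\hat K(0)=2\pi\varepsilon L\,\mathbf 1+O(\beta).\label{Khat}
\end{equation}
Hence $\kappa(k)=\|\hat K(k)\|$ is $O(\beta)$ in $L^p$ for every $p<2$, with respect to the
normalized counting measure on $k$. Moreover
\begin{equation}
|K_{xy}|\le C\beta,\quad \sum_y|K_{xy}|^3\le C\beta^3,\quad \|\nabla K\|\le C\beta,\quad
\sum_{b'}|(\nabla K\nabla^*)_{bb'}|\le C\beta.\label{Kbounds}
\end{equation}
The first three bounds follow from (\ref{Khat}), the second by the Hausdorff--Young inequality.
The last holds because the second differences of $1/r$ are $O(r^{-3})$, which is summable in a
slab.

The entrywise square $K\circ K$ is not summable uniformly in $L$, but as an operator
\begin{equation}
K\circ K\le C\beta\,(1+K).\label{square}
\end{equation}
Indeed, up to $O(\beta^2)$ its transform is
$(2\pi\varepsilon)^2L^{-2}\sum_{k'}e^{-(k'+k'')|z-z'|}/k'k''$. Here $k''$ is the distance from
$k$ to $k'$ on the torus, and $k',k''\neq0$. For $s\ge k>0$ one has
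$e^{-s|z|}\le(s/k)e^{-k|z|}$ in the sense of positive definite kernels, as the Fourier transform
in $z$ shows. Take $s=k'+k''$. Since $L^{-2}\sum(1/k'+1/k'')\le C$, this proves (\ref{square}) for
$k\ne0$. For $k=0$, the matrix $e^{-2k'|z-z'|}$ is at most $2\cdot\mathbf 1+Ck'$. The sum is then
at most $C\beta^2(\mathbf 1\ln L+1)$, which suffices.

The first step is the classical representation. We add a source $(h,q)$ to $\beta H$ and expand
$Z$ in the $T_\alpha$. A \emph{history} consists of initial charges and of $N$ steps $(\alpha,s)$,
at times $s\in[0,1]$. It defines a closed path $n(s)$ of charge configurations, with time average
$\bar n$, and a total flow $j=\sum m_\alpha$ with $\nabla^*j=0$. Let $P(s)$ be the flow up to time
$s$, minus $sj$, minus the constant that makes $\int_0^1P\,ds=0$. Then
\[
n(s)=\bar n+\nabla^*P(s),\qquad |P_b(s)|\le CN_b,
\]
where $N_b$ is the number of steps involving the bond $b$. The amplitude of the history is
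$(-\beta)^N$ times the trace of the ordered product of the $T_\alpha$ in the sector $n(0)$.

The field is Gaussian. Its propagator is
$4\pi\beta^{-1}(\delta_{\mu\mu'}-p_\mu p_{\mu'}/p^2)/(p^2+\omega_l^2)$, with
$\omega_l=2\pi l/\beta$. We integrate out the modes $l\ne0$, and from now on $\theta$ denotes the
static phases, which are classical Gaussian variables. The amplitude is then multiplied by
\begin{equation}
\exp\bigl[-U_0(\bar n)-\tfrac12W(P,P)+i(j,\theta)\bigr],\qquad
U_0(n)=\tfrac12\bigl(n-\nu,K(n-\nu)\bigr)+(h,n).\label{weight}
\end{equation}
The form $W$ is the sum of two nonnegative parts. One is $\int(P,\nabla K\nabla^*P)\,ds$. The
other is the interaction of the steps through the modes $l\neq0$. Before periodization its kernel
is at most $C\beta^{-1}\sum_{l\ne0}\omega_l^{-2}(1+r)^{-3}$. Therefore
\begin{equation}
|W(P,P')|\le\sum_{b,b'}N_bJ_{bb'}N'_{b'},\qquad \sum_{b'}J_{bb'}\le C\beta,\label{W}
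\end{equation}
and we may take $J\ge|\nabla K\nabla^*|$ entrywise. Since the $T_\alpha$ are even, the amplitude
factorizes over the connected components $\gamma$ of the history. An untouched site contributes
$w(n_x)$.

It is tempting to sum over the components at fixed $n(0)$. A component would then carry the
exponential of its dipole moment times the field $E(n)=\nabla(K(n-\nu)+h)$, and in unfavourable
configurations this field grows like $\ln L$. We avoid the problem by letting each component
select a time at which its dipole is well aligned with the field. Define
\[
\mathcal N_\gamma(E)=\Bigl[\int_0^1e^{-(E,P_\gamma(s))}ds\Bigr]^{-1}.
\]
Jensen's inequality gives $0<\mathcal N_\gamma\le1$, and the derivatives of $\mathcal N_\gamma$ of
order $m$ are bounded by $C_mN^m$, whatever $E$ is. Let $\rho$ be the centred Gaussian density on
the bonds of $\gamma$, with independent components of variance $1/N_b$. For each $\gamma$ we
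insert into (\ref{weight}) the identity
\[
1=\int_0^1ds_\gamma\int d\eta'\,\rho(\eta')\,\mathcal N_\gamma(E(\bar n)+\eta')\,
e^{-(E(\bar n)+\eta',\,P_\gamma(s_\gamma))}.
\]
We then define the classical configuration $q=\bar n+\delta$, where $\delta=\sum\delta_\gamma$ and
$\delta_\gamma=\nabla^*P_\gamma(s_\gamma)$. It equals $n(s_\gamma)$ on the sites of $\gamma$, and
\[
-U_0(\bar n)=-U_0(q)+\sum_\gamma\bigl(E(\bar n),P_\gamma(s_\gamma)\bigr)+\tfrac12(\delta,K\delta).
\]
The dangerous terms $(E(\bar n),P_\gamma(s_\gamma))$ cancel.

Next put $\eta'=\eta+\nabla K\delta$, so that $E(\bar n)+\eta'=E(q)+\eta$. On each bond we use the
Gaussian integral
\[
\rho_b(t)\,e^{-tP_b}=\int\frac{d\xi_b}{2\pi}
\exp\Bigl[\frac{(\sigma_b-P_b)^2}{2N_b}-\sigma_bt\Bigr],\qquad \sigma_b=\sgn\eta_b+i\xi_b,
\]
which is valid for any choice of the real part of $\sigma_b$. Call
$\Gamma=(\gamma,s_\gamma,\eta,\xi)$ a \emph{polymer}. Its measure $d\mu(\Gamma)$ is the amplitude
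of $\gamma$, divided by $\prod_{x\in\gamma}w(n_x(s_\gamma))$ and multiplied by
\[
ds_\gamma\prod_{b\in\gamma}\frac{d\eta_b\,d\xi_b}{2\pi}
\exp\Bigl[\frac{(\sigma_b-P_b(s_\gamma))^2}{2N_b}-\sigma_b\eta_b\Bigr].
\]
We have obtained the exact formula
\begin{equation}
Z=\Bigl\langle\sum_q\prod_xw(q_x)\,e^{-U_0(q)}\,\Xi\Bigr\rangle_{\theta},\qquad
\Xi=\sum_{m\ge0}\frac1{m!}\int\prod_{i=1}^md\mu(\Gamma_i)\,\Theta_{\Gamma_i}\;
e^{-\frac12\sum_{i,i'}u(\Gamma_i,\Gamma_{i'})}.\label{rep}
\end{equation}
Here $\avg{\cdot}_\theta$ is the Gaussian average, and
\begin{align*}
\Theta_\Gamma&=1\bigl[q=n(s_\gamma)\text{ on }\gamma\bigr]\;\mathcal N_\gamma(E(q)+\eta)\;
e^{i(j_\gamma,\theta)},\\
u(\Gamma,\Gamma')&=W(P_\gamma,P_{\gamma'})-(\delta_\gamma,K\delta_{\gamma'})
+(\sigma,\nabla K\delta_{\gamma'})+(\sigma',\nabla K\delta_\gamma),
\end{align*}
except that $u=+\infty$ for $i\ne i'$ if the two polymers share a site. All the dependence of
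$\Xi$ on $q$, $h$ and $\theta$ is in the factors $\Theta_\Gamma$, which have modulus at most one.
We use (\ref{rep}) to define $\Xi$ for all integer $q$.

The interaction $u$ is stable. For disjoint polymers we claim that
\begin{equation}
\tfrac12{\rm Re}\sum_{i,i'}u(\Gamma_i,\Gamma_{i'})\ge-\sum_ib_0(\Gamma_i),\qquad
b_0(\Gamma)=C\beta\sum_bN_b\ln(2+N_b).\label{stable}
\end{equation}
We have $W\ge0$, and $|(\sgn\eta,\nabla K\delta)|\le C\beta\sum N_b$ by (\ref{Kbounds}). It
remains to bound $(\delta,K\delta)$, knowing that $|\delta_x|\le C$. By (\ref{Khat}) it is at most
$C\beta\|\delta\|^2\le C\beta\sum N_b$, plus a term $C\beta(\bar\delta,k^{-1}\bar\delta)$ for each
slab. Here $\bar\delta$ is $\delta$ summed over the layers. It is the two-dimensional divergence
of the summed lateral flow $\bar P$.

Let $\delta_\ell=e^{\ell^2\Delta}\bar\delta$, with $\Delta$ the two-dimensional lattice Laplacian.
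Then $|\delta_\ell|\le C$ and
$(\bar\delta,k^{-1}\bar\delta)\le C\int_0^\infty\|\delta_\ell\|^2d\ell$. Split $\bar P$ into the
parts where $|\bar P|\le\ell$ and $|\bar P|>\ell$, and correspondingly
$\delta_\ell=\delta'+\delta''$. The gradient of the heat kernel has $\ell^1$ norm at most
$C/(1+\ell)$, so
\[
\|\delta_\ell\|^2\le\|\delta'\|^2+C\|\delta''\|_1\le
\frac C{\ell^2}\sum_{|\bar P_b|\le\ell}\bar P_b^2+\frac C{1+\ell}\sum_{|\bar P_b|>\ell}|\bar P_b| .
\]
Integration over $\ell$ gives $C\sum|\bar P_b|\ln(2+|\bar P_b|)$, which proves (\ref{stable}).

We now use the tree-graph inequality of Brydges and Federbush, in the form of
\cite[Prop.~6.1(b)]{pu}. Suppose that $b_i\ge0$ and that
$\sum_{i<i'}{\rm Re}\,u_{ii'}\ge-\sum b_i$ for every subfamily. Then the sum over connected graphs
of $\prod(e^{-u_{ii'}}-1)$ has modulus at most $e^{\sum b_i}$ times the sum over trees of
$\prod|\bar u_{ii'}|$. Here $\bar u=1$ if $u=+\infty$, and $\bar u=u$ otherwise. By
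(\ref{stable}) we can take $b=b_0+\frac12{\rm Re}\,u(\Gamma,\Gamma)$, whose second part cancels
the self-interaction in (\ref{rep}).

Let $|\Gamma|=\sum_b(N_b+|\xi_b|)$. The polymers with $N$ steps that contain a given site satisfy
\[
\int d|\mu|\,e^{b_0+3|\Gamma|}\le(C\beta)^N .
\]
To see this, note that the $\eta$ and $\xi$ integrals and the trace cost $C^N$, and that there are
at most $C^N$ connected choices of the steps. If $\alpha$ occurs $N_\alpha$ times, the time
integrals give $\prod1/N_\alpha!$, and this absorbs
$e^{b_0}\le\prod(2+N_\alpha)^{N_\alpha}$. With (\ref{W}) we obtain
\[
\int d|\mu|(\Gamma')\,|\bar u(\Gamma,\Gamma')|\,e^{b_0(\Gamma')+2|\Gamma'|}\le|\Gamma| .
\]
This remains true if $\beta^N$ in the amplitudes is replaced by $\beta_1^N$, for a small fixed
$\beta_1$. Summing the trees leaf by leaf, we conclude that $\Xi=e^{-\Psi}$, where $\Psi$ is an
absolutely convergent sum over clusters of polymers. More precisely,
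\begin{equation}
\text{the clusters with $N$ steps through a given site have total weight at most }(C\beta)^N,
\label{clusters}
\end{equation}
the factors $\Theta_\Gamma$ being left out. Reversing all histories ($T\to T^*$, $s\to1-s$) and
changing the sign of $\xi$ conjugates every term. Thus $\Psi$ is real, even for fermions.

The function $\Psi$ is small in the following sense. Let $e_x$ be the unit vector at $x$, and put
\[
D_xG=G(q+e_x)-G(q),\qquad D_x^-G=G(q)-G(q-e_x),\qquad D_\psi=\sum\psi_xD_x ,
\]
and likewise $D^-_\psi$. Let $\p_h$ and $\p_\vartheta$ be the derivatives with respect to the
source and to $\theta$, in the directions $h$ and $\vartheta$. We assign to these operations the
norms $\|\psi\|$, $\|\nabla h\|$ and
$\tn\vartheta=(\|{\rm curl}\,\vartheta\|^2+\|\vartheta\|_\infty^2)^{1/2}$, the curl being taken on
the plaquettes of the slabs. For any two of them, $\p$ and $\p'$, with norms $|\p|$ and $|\p'|$,
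\begin{equation}
|\p\p'\Psi|\le C\beta\,|\p|\,|\p'|,\qquad|\p\Psi|\le C\beta L\,|\p|,\label{Psi}
\end{equation}
uniformly in $q$, $\theta$ and the source. If $\p=\p_\vartheta$, then $\beta$ can be replaced by
$\beta^2$.

To prove (\ref{Psi}), consider the product of the $\Theta_\Gamma$ in a cluster $\mathcal C$ with
$N$ steps. It depends on $q$ through the charges on $\mathcal C$ and through the field $E$ on the
bonds of $\mathcal C$. Write $D_x=\sum_b(\nabla K)_{bx}\,\p/\p E_b+\tilde D_x$. By Taylor's
formula, $\tilde D_x$ costs a factor $CN^C\sum_{b\in\mathcal C}(\nabla K)_{bx}^2$ if
$x\notin\mathcal C$, and $CN^C$ if $x\in\mathcal C$. Hence $D_\psi$ costs
$N^C\sum_{x\in\mathcal C}\tilde\psi_x$. The function $\tilde\psi\ge0$ is independent of
$\mathcal C$, and $\|\tilde\psi\|\le C\|\psi\|$ because $\nabla K$ is a bounded operator. The same
holds for $D^-_\psi$ and $\p_h$.

For $\p_\vartheta$, if $N<cL$ the flow $j$ is a combination of contractible loops and we apply
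Stokes' formula. Otherwise $|(j,\vartheta)|\le CN^2\|\vartheta\|_\infty/L$. In both cases the same
estimate holds, with $x$ running over the sites within distance $CN$ of $\mathcal C$. The
operations commute and their costs multiply, so (\ref{Psi}) follows from (\ref{clusters}) and the
Cauchy--Schwarz inequality. A cluster that depends on $\theta$ has $N\ge2$ by the trace condition,
which gives the extra factor $\beta$.

The second step is a variance inequality. Set $U=U_0+\Psi$. Let $\avg\cdot$ be the probability
measure on $(q,\theta)$ defined by (\ref{rep}) at zero source. We show that
\begin{equation}
\Var G\le C\Bigl\langle\bigl(DG,(1+K)^{-1}DG\bigr)
+\beta^{-1}\sup_{\tn\vartheta\le1}|\p_\vartheta G|^2\Bigr\rangle .\label{poincare}
\end{equation}
We use the discrete Bochner method of Boudou, Caputo, Dai Pra and Posta \cite{bcdp}. The
observation that a positive definite $1-e^{-\text{potential}}$ gives a bound independent of the
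activity is due to Kondratiev, Kuna and Ohlerich \cite{kko}. Here (\ref{square}) supplies the
required positivity.

By (\ref{Psi}), $D_xD_yU=K_{xy}+M_{xy}$ with $\|M\|\le C\beta$. For any such $M$ and bounded $t$,
\begin{equation}
\text{the matrix with entries }e^{t(K_{xy}+M_{xy})}-1-tK_{xy}-\tfrac12t^2K_{xy}^2
\text{ has norm }O(\beta).\label{hadamard}
\end{equation}
This follows from Schur's bound $\|K\circ M\|\le\max K_{xx}\|M\|$, because the remaining terms,
other than $tM$, are bounded by $C(M_{xy}^2+|K_{xy}|^3)$ and have small row and column sums.

Fix $\theta$ for the moment, so that averages are conditional on it. Let $\lambda_x$ be the ratio
of the probabilities of $q+e_x$ and $q$; it vanishes if $q_x=\max I$. The generator
\[
\cL=\sum_x\cL_x,\qquad \cL_x=\lambda_xD_x-1[q_x>\min I]\,D_x^-
\]
satisfies $-\avg{G\cL_xF}=\avg{V_xD_xG}$, where $V_x=\lambda_xD_xF$. For $x\ne y$ we have
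$D_x\cL_yF=\cL_y'D_xF+(D_x\lambda_y)D_yF$. Here $\cL'_y$ is $\cL_y$ with the rate
$\lambda_y(q+e_x)$, and it is reversible for the weight $\avg{\lambda_x\,\cdot\,}$. The first term
therefore contributes a nonnegative quantity to $\avg{\cL_xF\,\cL_yF}$, and
\[
\avg{\cL_xF\,\cL_yF}\ge\avg{V_xV_y(1-e^{-D_xD_yU})}.
\]

For $x=y$, fix the other charges, let $\omega$ be the conditional law of $q_x$, and put
$\varphi=\cL_xF$. Then
$\omega(q)V_x(q)=\sum_{r\le q}\omega(r)\varphi(r)=-\sum_{r>q}\omega(r)\varphi(r)$. Up to bounded
factors, $\omega(r)$ is proportional to $e^{-tr}$ for some real $t$. In one of the two sums we thus
have $\omega(r)\le C\omega(q)$ for all terms, and the Cauchy--Schwarz inequality yields
$\avg{V_x^2}\le C\avg{(\cL_xF)^2}$. Adding up, and using (\ref{hadamard}) and (\ref{square}), we get
\[
\avg{(\cL F)^2}\ge\bigl\langle\bigl(V,(c+K-\tfrac12K\circ K-C\beta)V\bigr)\bigr\rangle
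\ge c'\avg{(V,(1+K)V)}.
\]
Now solve $-\cL F=G-\avg G$. Then $\Var G=\avg{(\cL F)^2}=\avg{(V,DG)}$. The Cauchy--Schwarz
inequality bounds this conditional variance by the first term of (\ref{poincare}).

To include $\theta$, write it as the linear image of a standard Gaussian vector $\mathbf y$. The
covariance operator of ${\rm curl}\,\theta$ and the variances of the $\theta_b$ are $O(1/\beta)$,
so $\tn\theta^2\le C|\mathbf y|^2/\beta$. Summing over $q$ adds to $|\mathbf y|^2/2$ a function
whose second derivative is
$\avg{\p_\vartheta^2\Psi\,|\,\theta}-\Var(\p_\vartheta\Psi\,|\,\theta)$. By (\ref{Psi}) and the
conditional inequality this is $O(\beta^2)\tn\vartheta^2$. The marginal law of $\mathbf y$ thus
has a Hessian $1+O(\beta)$, and the Brascamp--Lieb inequality \cite{bl} gives
$\Var\bar G\le2\avg{|\nabla_{\mathbf y}\bar G|^2}$ for $\bar G=\avg{G\,|\,\theta}$. Finally,
$\p_\vartheta\bar G=\avg{\p_\vartheta G\,|\,\theta}-\Cov(G,\p_\vartheta\Psi\,|\,\theta)$, and the
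last term is at most $C\beta^2\tn\vartheta\Var(G\,|\,\theta)^{1/2}$. This proves
(\ref{poincare}).

The third step is perfect screening. Let $\Sigma$ be the static charge susceptibility of the
quantum system, that is, the Hessian of $\ln Z$ in the source at $h=0$. With $\cK=K+\chi^{-1}$, we
prove that
\begin{equation}
\bigl\|\hat\cK(k)\hat\Sigma(k)\hat\cK(k)-\hat\cK(k)\bigr\|\le C\beta^{1/2}
\qquad\text{for all }k\neq0.\label{screening}
\end{equation}
Since $\hat\cK$ diverges as $k\to0$, this statement is far stronger than the smallness of
$\Sigma-\cK^{-1}$.

We first control the local potentials $Y^+_x=D_xU-t_0$ and $Y^-_x=D_x^-U-t_0$. They differ by
$O(\beta)$, and $D_yY_x^\pm=K_{xy}+M^\pm_{xy}$ with $\|M^\pm\|\le C\beta$. Let
$Y=Y_x^+-\avg{Y_x^+}$. Since $K(1+K)^{-1}K\le K$, inequality (\ref{poincare}) gives
$\Var e^{tY}\le C\beta t^2\avg{e^{2tY}}$ for bounded $t$. Iterating this bound, as in \cite{as},
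yields $\avg{e^{tY}}=1+O(\beta)$.

The conditional law of $q_x$ is within $C(|Y|+\beta)$ of $\varpi_{\bar t}$ in total variation,
where $\bar t=\avg{D_xU}$. Its unconditional law is therefore within $O(\beta^{1/2})$ of
$\varpi_{\bar t}$. Let $Q$ be the mean of $q-\nu$ summed over a column of the slab. By translation
invariance, (\ref{Khat}), and the second bound of (\ref{Psi}) applied to the indicator of a layer,
$\bar t=2\pi\varepsilon LQ+O(\beta)$. If $\bar t$ exceeded $t_0$ by a large multiple of
$\beta^{1/2}$, we would have $Q\le-\beta^{1/2}$. Then $\bar t<t_0$ for large $L$, a contradiction.
The opposite case is alike. So $\bar t=t_0+O(\beta^{1/2})$, and
\begin{equation}
\bigl\langle|e^{tY^\pm_x}-1|^2\bigr\rangle=O(\beta)\quad\text{for bounded }t.\label{moments}
\end{equation}

We now build an observable that obeys an exact integration by parts. Take the Stein kernels
\cite{stein} of $\varpi$,
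\[
s^+(q)=\sum_{r>q}\frac{\varpi(r)(r-\nu)}{\chi\,\varpi(q)},\qquad
s^-(q)=s^+(q)+\frac{q-\nu}{\chi},
\]
with $s^+=0$ above $I$. They satisfy $\sum\varpi s^+=1$, $s^-(\min I)=0$, and
$\varpi(q)s^-(q)=\varpi(q-1)s^+(q-1)$ on $I$. Define
\[
S_x^\pm=c_x\,s^\pm(q_x)\,e^{\mp Y_x^\pm/2},\qquad S=S^--S^+,\qquad S'=\tfrac12(S^-+S^+),
\]
where $c_x=1+O(\beta^{1/2})$ is chosen so that $\avg{S_x^+}=1$. The shift $q\to q+e_x$ gives
\begin{equation}
\avg{S_xG}=\avg{S_x^+D_xG}.\label{parts}
\end{equation}
In particular $\avg{S}=0$ and $\avg{S'}=1$. Write $S(\psi)=\sum\psi_xS_x$, and take $\|\psi\|=1$.
We use (\ref{hadamard}) off the diagonal and (\ref{moments}) on it to find
\begin{equation}
\begin{aligned}
DS(\psi)&=K(\psi S')+\tfrac18(K\circ K)(\psi S)+\chi^{-1}\psi+\mathsf r,
&\avg{\|\mathsf r\|^2}&\le C\beta,\\
DS'(\psi)&=\tfrac14K(\psi S)+\tfrac18(K\circ K)(\psi S')+\mathsf r',
&\avg{\|\mathsf r'\|^2}&\le C .
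\end{aligned}\label{DS}
\end{equation}
By (\ref{Psi}), the $\theta$ derivatives of $S(\psi)$ and $S'(\psi)$ contribute only $O(\beta^3)$
to (\ref{poincare}).

For $G=S$, $S'$ or $S^+$, let $F_G(k)$ be the variance of the normalized lateral Fourier
coefficient of $G$, summed over the layers. It is bounded in $L^1$ by (\ref{moments}). Let $\psi$
have the lateral wave vector $k$. If $B\ge0$ is translation invariant and $\|\hat B\|\le b$, then
\[
\avg{(\psi G,B\,\psi G)}\le C\bigl[\,b(k)\max_x|\avg{G_x}|^2+(b*F_G)(k)\bigr].
\]
The transform of $K\circ K$ is bounded by $\kappa_2=C\kappa*\kappa$, which is $O(\beta^2)$ in
every $L^r$ with $r<\infty$. Inserting (\ref{DS}) into (\ref{poincare}), we obtain
\[
F_S\le C\bigl(1+\kappa+\kappa*F_{S'}+\kappa_2^2*F_S\bigr),\qquad
F_{S'}\le C\bigl(1+\kappa_2^2+\kappa*F_S+\kappa_2^2*F_{S'}\bigr).
\]
There is no term $\kappa$ in the second inequality because $\avg S=0$. By Young's inequality, the
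first shows that $F_S$ is bounded in $L^p$ for all $p<2$. The second then shows that $F_{S'}$ is
bounded in $L^r$ for all $r<\infty$. It follows that $F_{S^+}$ is bounded in $L^p$ for $p<2$.

Now put $h=\cK\psi$, so that $\|\nabla h\|\le C$. Define $X=(h,q)+\p_h\Psi$ and $R=X-S(\psi)$.
Differentiating (\ref{rep}) twice and using (\ref{Psi}), we get
\[
(h,\Sigma h)=\Var X+O(\beta)=\Cov(X,S(\psi))+\Cov(R,S(\psi))+\Var R+O(\beta).
\]
Since $\|DX-h\|\le C\beta$, formula (\ref{parts}) shows that the first covariance equals
$(\psi,\cK\psi)+O(\beta)$. In $DR$ the large term $K\psi$ cancels:
\[
DR=-K\bigl(\psi(S'-1)\bigr)-\tfrac18(K\circ K)(\psi S)+\mathsf r'',\qquad
\avg{\|\mathsf r''\|^2}\le C\beta .
\]
Both $S'-1$ and $S$ are centred. Hence (\ref{poincare}) and (\ref{parts}) give
\begin{align*}
\Var R&\le C\bigl(\kappa*F_{S'}+\kappa_2^2*F_S+\beta\bigr),\\
|\Cov(R,S(\psi))|&\le C\bigl(\kappa*\sqrt{F_{S^+}F_{S'}}+\kappa_2*\sqrt{F_{S^+}F_S}
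+\beta^{1/2}\bigr).
\end{align*}
By H\"older's inequality, all four convolutions are $O(\beta)$ uniformly in $k$. For the third,
$F_{S^+}\in L^{3/2}$ and $F_{S'}\in L^6$ put the square root in $L^{12/5}$, while
$\kappa\in L^{12/7}$. This proves (\ref{screening}).

The last step is the evaluation of the force. Go back to the histories and integrate out all the
field modes. Charge conservation expresses the longitudinal current in terms of the charge. The
interaction between the slabs in the exponent then becomes
\[
\sum_l\Bigl[\varepsilon\,(n^A_l,v_l\,n^B_l)+\beta^{-1}e^2\,(j^A_l,v_l\,j^B_l)\Bigr].
\]
Here $n_l$ and $j_l$ are the Fourier coefficients in $s$ of $n-\nu$ and of the vector current
along the bonds. The kernel $v_l$ is $e^{-|\omega_l|r}/r$, smeared with $g$ and periodized without
the mode $k=0$. All the dependence on $d$ is in this expression.

The average of a product of two local variables, one in each slab, is an imaginary-time
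correlation of bounded operators. It is therefore $O(1)$ for charges and $O(\beta^2)$ for
currents. Consequently the terms $l\ne0$ contribute $O(e^{-d})$ to $\beta f_L$, and so do the
terms with $l=0$ and $k\in2\pi\mathbb Z^2$. In the other terms the mean values vanish by
translation invariance, and $g$ drops out by the mean value property of harmonic functions. Let
$\phi_A=L^{-1}e^{ik\cdot x_\parallel-k|z|}$ on $A$ and
$\phi_B=L^{-1}e^{ik\cdot x_\parallel-k(z-d)}$ on $B$, each being zero on the other slab. Let
$\vartheta^\mu_{A,B}(b)=\int_b\phi_{A,B}\,dx^\mu$. Then
\begin{equation}
\beta f_L=\frac{2\pi}{L^2}\sum_{k\notin2\pi\mathbb Z^2}e^{-kd}
\Bigl[\varepsilon\,(\phi_A,\Sigma\phi_B)+\frac{e^2}\beta\sum_{\mu=1}^3
\bigl\langle\overline{(j,\vartheta_A^\mu)}\,(j,\vartheta_B^\mu)\bigr\rangle_{\rm hist}\Bigr]
+O(e^{-d}).\label{force}
\end{equation}

Shifting $\theta$ in (\ref{weight}) and (\ref{rep}) shows that
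\[
\avg{(j,\vartheta)(j,\vartheta')}_{\rm hist}
=\avg{\p_\vartheta\p_{\vartheta'}\Psi-\p_\vartheta\Psi\,\p_{\vartheta'}\Psi}.
\]
For the $\vartheta$ in (\ref{force}) we have $\avg{\p_\vartheta\Psi}=0$ and $\tn\vartheta\le Ck$.
By (\ref{Psi}) and (\ref{poincare}), the current correlation is then $O(\beta^2k^2)$. The magnetic
part of (\ref{force}) is thus $O(\beta d^{-4})$.

In the electric part, the terms with $k>1$ give $O(e^{-d/2})$, because $\hat\Sigma$ is bounded by
(\ref{screening}). For $k\le1$, let $\Phi$ be the matrix with columns $\phi_A$ and $\phi_B$. By
(\ref{Khat}), $\hat\cK=\cK_0+O(\beta)$, where
\[
\cK_0=\Phi\,\mathsf G\,\Phi^*+\chi^{-1},\qquad
\mathsf G=\frac{2\pi\varepsilon}k\begin{pmatrix}1&e^{-kd}\\e^{-kd}&1\end{pmatrix}.
\]
Since $\hat\cK^{-1}$ is bounded, (\ref{screening}) also holds with $\cK_0$ in place of $\hat\cK$.
Put $\mathsf X=\Phi^*\chi\Phi$ and $\mathsf Q=(\mathsf G+\mathsf X^{-1})^{-1}$. Then
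$\cK_0^{-1}\Phi=\chi\Phi\,\mathsf X^{-1}\mathsf Q$, so that
\[
\Phi^*\hat\Sigma\,\Phi=\mathsf Q+O(\beta^{1/2})\|\mathsf Q\|^2,\qquad
\|\mathsf Q\|\le\|\mathsf G^{-1}\|\le C\,(k+1/d)/\beta .
\]
Replacing $\mathsf X$ by ${\rm diag}(a_A\chi_A,a_B\chi_B)$ changes $\mathsf Q$ by
$O(k)\|\mathsf G^{-1}\|^2$. After this replacement,
\[
2\pi\varepsilon\,e^{-kd}\,\mathsf Q_{AB}=-\frac{k}{(1+k\Lambda_A)(1+k\Lambda_B)e^{2kd}-1}.
\]
As $L\to\infty$, the sum in (\ref{force}) gives the integral in (\ref{main}). The error in
$\beta f$ is at most
\[
\frac C\beta\int d^2k\;e^{-kd}\,(\beta^{1/2}+k)(k+1/d)^2\le
\frac{C\,(\beta^{1/2}+1/d)}{\beta d^4}.
\]
Since $d\ge1/\beta$ and $\Lambda$ is of order $1/\beta$, this completes the proof of (\ref{main}).

We conclude that, for the whole class (\ref{H}) at high temperature, the factor two between
macroscopic and microscopic conductors is an exact property of the Gibbs state. The orbital and
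spin currents contribute to (\ref{force}) only beyond the order $d^{-3}$. The hopping amplitudes,
the short-range interactions and the radiation field affect the $d^{-4}$ term only through its
relative error $O(\beta^{1/2})$. The slabs also need not be thicker than the screening length, as
was supposed in \cite{bm-pre}: a single layer suffices.

The proof has two limitations. It uses the finite number of states per site, so it does not cover
the continuum particles of \cite{bm-letter,bm-pre}. It also requires $k_BT$ to be large compared
with the hopping and interaction energies on the lattice scale, so it does not cover degenerate
metals. Both cases, as well as the crossover to Casimir's zero-temperature force, remain outside
the reach of this argument.

\end{document}
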